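\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\uD}{\underline\Delta}
\newcommand{\Sep}{\mathsf S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Inverse Mean Curvature Flow with Non-convex Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weak inverse mean curvature flow of a domain in a Riemannian manifold near a boundary point where the domain has a Lipschitz tangent cone. Without any convexity assumption, we prove that the flow has a unique blow-up there, and that the blow-up is a flow of cones. If the initial cone is convex, the blow-up is the flow of that cone for as long as the point stays fixed. We also determine which cones have a positive waiting time, and obtain a necessary and sufficient condition for instantaneous smoothing of star-shaped mean convex hypersurfaces with tangent cones. This extends results of Choi and Hung on convex hypersurfaces.
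\end{abstract}
\maketitle

\section{Introduction}
Hypersurfaces $\Sigma_t$ with mean curvature $H>0$ in a Riemannian manifold $M^{n+1}$, $n\ge2$, move by \emph{inverse mean curvature flow} (IMCF) if their outward normal velocity is $1/H$. When $\Sigma_t=\partial\{u<t\}$, this reads
\[\dv\big(\nabla u/|\nabla u|\big)=|\nabla u|.\]

Gerhardt \cite{G} and Urbas \cite{U} solved the flow for smooth star-shaped hypersurfaces of $\R^{n+1}$ with $H>0$. Huisken and Ilmanen introduced weak solutions \cite{HI1}, and showed that star-shaped $C^1$ hypersurfaces with bounded $H\ge0$ become smooth at once \cite{HI2}. Weak solutions are now available on arbitrary manifolds \cite{X} and for rough initial sets \cite{CMS,FGP}. Corners, however, need not move immediately. Building on the theory of non-compact solutions \cite{DH,CD}, Choi and Hung \cite{CH} described this for \emph{convex} hypersurfaces of Euclidean space and of the sphere. The tangent cone at a point evolves by IMCF, and the point stays fixed exactly until time $-\ln\rho$, where $\rho$ is the density of the cone.

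\medskip
What remains of this when the body is not convex? In \cite{CH}, convexity gives the existence of tangent cones at positive times, and it makes the cone a global outer barrier. Without it both are lost, and the flow may also jump.

Our main result, Theorem \ref{main}, assumes only that the initial set has a tangent cone $C$ at $p$ bounded by a Lipschitz graph. The ambient metric is arbitrary, the singularity need not be isolated, and no rate of convergence to $C$ is required. We prove that the flow has a unique blow-up at $p$, which is a weak IMCF by cones and agrees with the flow of $C$ until it first jumps. Theorem \ref{convex} shows that if $C$ is convex, there is no jump before $p$ is released. Thus the tangent cone theorem of \cite{CH} needs convexity of the cone only. When $n=2$, the cones at positive times are always convex (Remark \ref{three}).

Theorem \ref{wait} decides whether $p$ waits at all. If the flow does not jump at time zero, then $p$ waits if and only if $\overline C\setminus\{0\}$ lies in an open mean convex cone other than $\R^{n+1}$. Corollary \ref{smooth} is the resulting smoothing criterion.

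The remaining conclusions of \cite{CH} do not extend. The waiting time is not determined by the cone, even for star-shaped mean convex bodies (Example \ref{early}). For every $n\ge3$ the blow-up can differ from the flow of $C$ before $p$ is released, and in $\R^4$ there are mean convex cones of density one with positive waiting time (Example \ref{clifford}). The jump in that example occurs at time zero. We do not decide whether, for $n\ge3$, the blow-up can jump at a positive time before $p$ is released.

The main step is Lemma \ref{decay}: if a slower flow overtakes a faster one only slightly at one scale, then the overlap decays superlinearly at smaller scales. Applied to a flow and its own dilations, it gives a monotone quantity. The limit of this quantity depends continuously on the dilation factor, but it can be expressed through jump times and so takes countably many values. It is therefore constant, which forces the blow-up to be conical.

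\section{Preliminaries and Definitions}
We write $x=(\bar x,x_{n+1})$ and $e=(0,\dots,0,1)$, and denote perimeter by $P$. Following \cite{HI1}, a locally Lipschitz function $u$ is a \emph{weak solution} if it minimizes $\phi\mapsto\int|\nabla\phi|+\phi|\nabla u|$ under compactly supported perturbations. We use the following facts from \cite[\S\S1--3]{HI1}.
\begin{itemize}
\item[(W1)] The sets $\{u<t\}$ locally minimize $P(A)-\int_A|\nabla u|$. Smooth flows are weak solutions. So are locally uniform limits of weak solutions with locally bounded gradients, also for smoothly converging metrics.
\item[(W2)] For each smooth bounded open $D\subset\R^{n+1}$ there is a unique proper locally Lipschitz $u_D\ge0$ which vanishes on $D$ and is a weak solution off $\overline D$. If $D\subset D'$, then $u_D\ge u_{D'}$.
\item[(W3)] A weak solution on $B_r(x)$ satisfies $|\nabla u|\le c/r$ on $B_{r/2}(x)$, if $r$ is small compared with the curvature scale.
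\end{itemize}
Estimate (W3) is proved in \cite{HI1} for the solutions constructed there, and in \cite{CL} for all weak solutions.

\begin{definition}
Let $E\subset M$ be open. A \emph{flow starting from $E$} is the limit $u$ of a non-increasing sequence of locally Lipschitz functions $u_j\ge0$, where $u_j$ vanishes on an open set $E^j$ and is a weak solution off $\overline{E^j}$, and $E^j$ increases to $E$. We put $E_t=\{u<t\}$.
\end{definition}

Such a $u$ is upper semicontinuous, and it is a weak solution off $\overline E$. A point $p\in\partial E$ lies on $\partial E_t$ exactly for $0<t\le u(p)$, so $u(p)$ is its \emph{waiting time}. For $E\subset\R^{n+1}$ the canonical flow is $U_E=\inf\{u_D:D\Subset E\}$. It is monotone in $E$ and commutes with similarities. For convex $E$ it is the flow of \cite{CH}. For a cone $C$, the function $U_C$ is homogeneous of degree zero, and we put
\[T(C)=U_C(0)=\max U_C,\qquad \rho(C)=|\partial C\cap\mathbb S^n|/|\mathbb S^{n-1}|.\]

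\begin{definition}
An open cone $C$ is the \emph{tangent cone} of $E$ at $p$ if the following holds in normal coordinates at $p$. Each compact subset of $C$ lies in $r^{-1}E$, and each compact subset of $\R^{n+1}\setminus\overline C$ misses $r^{-1}E$, for all small $r$. The cone is \emph{Lipschitz} if, after a rotation, $C=\{x_{n+1}<f_0(\bar x)\}$ with $f_0$ Lipschitz.
\end{definition}

We will use the theorem of Choi and Hung only when $E$ is itself a cone.

\begin{theorem}[{\cite[Theorem 3.2 and Remark 2.6]{CH}}]\label{CHthm}
Let $E\subset\R^{n+1}$ be open and convex, with tangent cone $C$ at $p\in\partial E$. Then $U_E(p)=-\ln\rho(C)$. For $0<t<-\ln\rho(C)$, the tangent cone of $E_t$ at $p$ is the convex cone $C_t=\{U_C<t\}$, and $\rho(C_t)=e^t\rho(C)$.
\end{theorem}

\begin{remark}\label{crofton}
If $C\subsetneq C'\ne\R^{n+1}$ are open convex cones and $\rho(C)<1$, then $\rho(C)<\rho(C')$. Indeed, by Crofton's formula $\rho(C)$ is the probability that a random $2$-plane through $0$ meets $C$. The polar cone of $C$ has dimension at least three, and its relative interior contains a functional whose kernel meets $C'$. Take a generic $2$-plane in this kernel which meets $C'$. All nearby planes meet $C'$ and miss $C$.
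\end{remark}

Where $\nabla\varphi\ne0$, let $\cL\varphi=|\nabla\varphi|\dv(\nabla\varphi/|\nabla\varphi|)$. This is the trace of the Hessian over $\nabla\varphi^\perp$. Let $\uD h$ denote the least trace of the Euclidean Hessian $D^2h$ over all hyperplanes.

\begin{definition}
Test functions $\varphi$ are smooth with non-zero gradient. An upper semicontinuous $u$ is a \emph{subsolution} if $\cL\varphi\ge|\nabla\varphi|^2$ at local maxima of $u-\varphi$. A continuous $u$ is a \emph{supersolution} if $\cL\varphi\le|\nabla\varphi|^2$ at local minima of $u-\varphi$. A closed set $F$ is \emph{mean concave} if $\cL\varphi\le0$ at local maxima of $\varphi|_F$. An open set is \emph{mean convex} if its complement is mean concave.
\end{definition}

Mean concave sets are the $(n,0)$ sets of White \cite{W}. It suffices to test at strict extrema. Hence subsolutions are stable under upper limits \cite[\S6]{CIL}, and mean concave sets under Hausdorff limits, also for converging metrics. If $u$ is a subsolution, so is $\phi(u)$ for smooth $\phi$ with $0<\phi'\le1$, and hence so is $\min\{u,a\}$. If $u$ is a supersolution, so is $\phi(u)$ when $\phi'\ge1$.

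\begin{remark}\label{penalty}
Let $\Theta$ be upper semicontinuous, and let a smooth $\Phi$, restricted to $\{\Theta\ge0\}$, have a strict local minimum $0$ at $z$. Then each small ball $B$ about $z$ contains a local maximum of $\Theta-\psi(\Phi)$ for some smooth $\psi$ with $\psi'>0$. Indeed, $\Theta\le-\theta$ on $\partial B\cap\{\Phi\le\theta\}$ for some $\theta>0$. For $\psi(s)=\theta(e^{ks}/2-1)$ with $k$ large, $\Theta-\psi(\Phi)$ is positive at $z$ and negative on $\partial B$.
\end{remark}

\begin{lemma}\label{basic}
\begin{enumerate}
\item Weak solutions are subsolutions and supersolutions. A flow starting from $E$ is a subsolution on all of $M$.
\item The sets $\{u\ge t\}$ of a subsolution, and the zero set of a non-negative supersolution, are mean concave.
\item Let $u\le c+n\ln(1+|x|)$ be a subsolution on $\R^{n+1}$. If $u\le b$ on $B_r(z)$, then $u(x)\le b+n\ln(|x-z|/r)$ for $|x-z|\ge r$.
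\item If $u$ is a flow and $u(x)>t>0$, then $|\{u\ge t\}\cap B_r(x)|\ge cr^{n+1}$ for small $r$, locally uniformly in $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $X=\nabla\varphi/|\nabla\varphi|$. Near a strict local maximum $0$ of $u-\varphi$, use the competitor $u-w$ with $w=(u-\varphi+s)_+$. Since $|\nabla u|\ge X\cdot\nabla u$, we get $\int w|\nabla\varphi|\le\int(w+w^2/2)\dv X$. Near a strict minimum, the competitor $u+w$ with $w=(\varphi+s-u)_+$ gives $\int w|\nabla\varphi|\ge\int(w-w^2/2)\dv X$. Divide by $\int w$ and let $s\downarrow0$. A flow is a subsolution where it is positive, by stability. No test function touches it from above at a zero.

(2) For the first claim apply Remark \ref{penalty} to $\Theta=u-t$ and $\Phi=-\varphi$. For the second, let $\varphi$ have a strict local maximum on $\{u=0\}$. For small $s>0$, $u-s\varphi$ has a local minimum nearby, and there $\cL\varphi\le s|\nabla\varphi|^2$.

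(3) For $\lambda>1$ and $r'<r$, the function $u-\lambda n\ln(|x-z|/r')$ has a maximum on $\{|x-z|\ge r'\}$, which cannot be interior.

(4) Let $V(r)=|\{u_j\ge t\}\cap B_r(x)|>0$. By (W1), $\{u_j<t\}$ is outward minimizing, so $V^{n/(n+1)}\le cV'$ by the isoperimetric inequality. Integrate and let $j\to\infty$.
\end{proof}

The next lemma is a two-point form of Caffarelli's sup-convolution with variable radius \cite{C}.

\begin{lemma}\label{touch}
For $\lambda>1$ there is $c_*=c_*(n,\lambda)$ with the following property. Let $v$ be a subsolution near $x_0$ and $w/\lambda$ a supersolution near $y_0$, for two metrics within $\delta$ of the Euclidean metric in $C^1$. Let
\[\Phi(x,y)=|y-x-V(x)|-R(x),\]
where $V$ and $R>0$ are smooth and satisfy, at $x_0$, $\delta+|DV|+|DR|\le1/c_*$ and
\begin{equation}\label{adm}
\uD R>c_*\Big(|D^2V|+\delta(1+|D^2R|)+\frac{|DV|^2+|DR|^4+\delta^2}{R}\Big).
\end{equation}
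If $v(x_0)\ge w(y_0)$ and $\Phi(x_0,y_0)=0$, then there are pairs $(x,y)$ arbitrarily near $(x_0,y_0)$ with $v(x)\ge w(y)$ and $\Phi(x,y)<0$.
\end{lemma}
\begin{proof}
Suppose not. By Remark \ref{penalty}, functions $v(x)-w(y)-\psi(\tilde\Phi)$, with $\tilde\Phi=\Phi+|x-x_0|^4+|y-y_0|^4$, have local maxima arbitrarily near $(x_0,y_0)$. At such a point let $a_i$ and $b_i$ be any orthonormal bases of $\ker d_x\tilde\Phi$ and $\ker d_y\tilde\Phi$ in the respective metrics. The theorem on sums \cite[Theorem 3.2]{CIL} gives
\[\sum_{i=1}^n\nabla^2\tilde\Phi\big((a_i,b_i),(a_i,b_i)\big)\ge\psi'\big(|\nabla_x\tilde\Phi|^2-\lambda^{-1}|\nabla_y\tilde\Phi|^2\big)\ge0,\]
since both gradients have length close to $1$. In the limit, the corresponding sum for $\Phi$ at $(x_0,y_0)$ is non-negative.

First let $\delta=0$. Put $\nu=D_y\Phi$ and $q=-D_x\Phi=\nu+DV^T\nu+DR$, and let $\theta$ be the angle between them. With $\Pi$ the projection onto $\nu^\perp$,
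\[D^2\Phi\big((a,b),(a,b)\big)=|\Pi(b-a-DVa)|^2/R-\nu\cdot D^2V(a,a)-D^2R(a,a).\]
Choose $a_i=b_i$ for $i<n$, with $a_n,b_n$ making the angle $\theta$. Then $|\Pi(b_n-a_n)|=1-\cos\theta\le|q-\nu|^2$. So the sum is at most
\[c\big(|D^2V|+(|DV|^2+|DR|^4)/R\big)-\uD R<0,\]
a contradiction. For $\delta>0$ the bases and the Hessian change by $O(\delta)$, which produces the other terms of \eqref{adm}.
\end{proof}

\begin{lemma}\label{smp}
Let $F,G\subset\R^{n+1}$ be mean concave near $z\in F\cap G$. Suppose $y_{n+1}-x_{n+1}\le L|\bar y-\bar x|$ for all $x\in F$ and $y\in G$ near $z$. Then near $z$ the set $F\cap G$ is a smooth minimal graph over a neighborhood of $\bar z$.
\end{lemma}
\begin{proof}
Intersect $F$ and $G$ with a small closed ball about $z$, and put
\[f^+(\xi)=\min_{x\in F}(x_{n+1}+2L|\bar x-\xi|),\qquad f^-(\xi)=\max_{y\in G}(y_{n+1}-2L|\bar y-\xi|).\]
Then $f^-\le f^+$, and their graphs meet exactly in $F\cap G$. The extremal points tend to $z$ as $\xi\to\bar z$. Translating test functions to those points shows that, near $\bar z$, $f^-$ is a viscosity subsolution and $f^+$ a viscosity supersolution of the minimal surface equation. Let $f$ be the classical solution on a small ball with boundary values $f^-$. As $f^\pm$ are Lipschitz, Hopf's strong maximum principle applies to $f^\pm-f$. It gives $f^-\le f\le f^+$, and then equality, because the three agree at $\bar z$.
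\end{proof}

\section{Evolution of Tangent Cones}
In this section $u$ is a flow starting from $E\subset M$, and $E$ has the tangent cone $C=\{x_{n+1}<f_0(\bar x)\}$ at $p$, where $f_0$ is $L$-Lipschitz and $L\ge1$. We write
\begin{gather*}
\tau=u(p),\quad U=U_C,\quad T=T(C),\quad\Omega=\R^{n+1}\setminus\overline C,\quad u^r(x)=u(\exp_p(rx)),\\
K_0=\{x_{n+1}>L|\bar x|\},\quad K=\{x_{n+1}\ge2L|\bar x|\},\quad Q_r=\{|\bar x|<r,\ |x_{n+1}|<2Lr\}.
\end{gather*}

By (W3), any sequence $u^{r_k}$ with $r_k\to0$ has a subsequence converging locally uniformly off $\partial C$. Extend the limit $v$ to $\partial C$ by its upper limit from $\Omega$, and call it a \emph{blow-up}. By Lemma \ref{basic}(4),
\begin{equation}\label{gamma}
\limsup u^{r_k}(x_k)\le v(x)\quad\text{whenever }x_k\to x.
\end{equation}
For each $x$ we also have $u^{r_k}(x_k)\to v(x)$ for some $x_k\to x$. Convergence is understood in this sense below. A blow-up is a subsolution on $\R^{n+1}$ and a weak solution in $\Omega$. It vanishes on $C$, and $v\le v(0)=\tau$. The set of blow-ups is invariant under dilations, and it is compact by a diagonal argument. The flow $U$ is its own blow-up.

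\begin{lemma}\label{mono}
Every blow-up satisfies $v\le U$, and $v(x+\xi)\ge v(x)$ for $\xi\in K_0$. In particular $\tau\le T$, and $v=\tau$ on $K_0$. If $C$ is convex, then $v$ is invariant under translation along the lines contained in $\overline C$.
\end{lemma}
\begin{proof}
Let $\psi\ge0$ be a weak solution near $\overline\Omega$ such that, for each $m>0$, the set $\{v>\psi+m\}$ lies within bounded distance of $\partial C$. We claim that $v\le\psi$. The lemma follows by taking $\psi=u_D$ with $D\Subset C$, and $\psi=v(\cdot+\xi)$ with $\xi\in K_0$, or with $\xi\in-C$ in the convex case. These translates are admissible by (W3).

We localize the comparison argument of \cite[Theorem 2.2]{HI1}; a related estimate appears in \cite[\S3]{CL}. Choose $j_k$ so that $v_k=u_{j_k}^{r_k}\to v$ locally uniformly off $\partial C$, with $v_k\le\tau+1$ eventually on each compact set. Fix $\lambda>1$, $m>0$ and a cutoff $0\le\zeta\le1$. Put
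\[w=(v_k-\lambda\psi-m)_+,\qquad A=|\nabla v_k|,\qquad B=\lambda|\nabla\psi|,\]
with $w=0$ where $\psi$ is undefined. For $s\ge0$ and large $k$, the competitors $v_k-\zeta(w-s)_+$ and $\psi+\zeta(w-s)_+/\lambda$ give
\begin{align*}
\int_{\{w>s\}}\zeta(A-B)+\int\zeta(w-s)_+A&\le\int(w-s)_+|\nabla\zeta|+o(1),\\
\int_{\{w>s\}}\zeta(B-A)-\frac1\lambda\int\zeta(w-s)_+B&\le\int(w-s)_+|\nabla\zeta|.
\end{align*}
The first inequality holds without error in the rescaled metric, and for $s=0$ it bounds $\int_{\{w>0\}}\zeta A$. So the error from passing to the Euclidean metric is $o(1)$ uniformly in $s$.

Choose $\kappa>0$ and $(1+\kappa)/\lambda<\theta<1$. Let $\alpha(s)=e^{s/\kappa}-1$ and $\beta=\alpha+\theta\int_0^s\alpha$, so that $\beta\le(1+\kappa)\alpha$. By convexity, $\alpha(w)$ and $\beta(w)$ are positive superpositions of the functions $(w-s)_+$. Superpose the first inequality to produce $\alpha$, the second to produce $\beta$, and add:
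\[\int\zeta\big((1-\theta)\alpha(w)A+(\theta\alpha-\beta/\lambda)(w)B\big)\le\int(\alpha+\beta)(w)|\nabla\zeta|+o(1).\]
In the limit, $W=(v-\lambda\psi-m)_+$ satisfies $\int\zeta|D(W^2)|\le c\int W|\nabla\zeta|$, with $c=c(\lambda,\tau)$. The same holds for $(W-s)_+$.

Now $W$ vanishes outside a layer $\{0\le x_{n+1}-f_0\le d\}$, so we may take $\zeta=e^{-\delta|\bar x|}$. Integrating along vertical lines, we find that $I(s)=\int\zeta(W-s)_+^2$ satisfies $I\le-cd\delta I'$. Hence $I(s)\le c'\delta^{-n}e^{-s/(cd\delta)}$. Letting $\delta\to0$ gives $W=0$. Finally let $m\to0$ and $\lambda\to1$.
\end{proof}

Points of $\partial C$ other than the vertex may also wait, and $U$ is discontinuous at them. They form a small set.

\begin{lemma}\label{null}
For $\epsilon>0$, the closed set $Z_\epsilon=\partial C\cap\{U\ge\epsilon\}$ satisfies $\cH^{n-1}(Z_\epsilon)=0$.
\end{lemma}
\begin{proof}
For $0<t<T$, the set $C_t=\{U<t\}$ is the subgraph of an $L$-Lipschitz function $f_t$ with $f_t(0)=0$. Let $F=\{|\bar x|<1,\ -2L<x_{n+1}<f_t+s\}$, and let $A=\{u_D<t\}$ with $D\Subset C$. Comparing $A$ with $A\cup F$ in (W1) and using submodularity of perimeter gives $P(A\cap F)+\int_{F\setminus A}|\nabla u_D|\le P(F)$. As $D$ exhausts $C$, we obtain
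\begin{equation}\label{layer}
\int_{F\setminus\overline{C_t}}|\nabla U|\le P(F)-P(F\cap C_t)=s|\mathbb S^{n-1}|.
\end{equation}
By Lemma \ref{basic}(3), $U(\bar x,f_0(\bar x))=0$ wherever $f_0$ is differentiable. So $U$ is monotone and absolutely continuous on almost every vertical line. Integrating \eqref{layer} in $t$ and substituting $t=U(x)$ on those lines gives
\[\int_{\{|\bar x|<1\}}\partial_{n+1}U(x)\,\frac{U(x+se)-U(x)}s\,dx\le T|\mathbb S^{n-1}|.\]
By Lemma \ref{mono}, $|\nabla U|\le c\,\partial_{n+1}U$. Fatou's lemma and the vanishing of the trace on $\partial C$ therefore give $U\in W^{1,2}_{loc}(\R^{n+1})$.

If $z\in Z_\epsilon$, then $U\ge\epsilon$ on $z+K_0$ and $U=0$ on $z-K_0$. By the Poincar\'e inequality, $r^{1-n}\int_{B_r(z)}|\nabla U|^2\ge c\epsilon^2$ for all $r$. Such points form an $\cH^{n-1}$-null set \cite[\S2.4.3]{EG}.
\end{proof}

Given $a>0$ and functions $v,w$, we say that $\Sep(r,\eta)$ holds if $\min\{v(x),a\}<w(y)$ for all pairs with
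\begin{equation}\label{pairs}
x,y\in\overline{Q_r},\qquad y-x\in K,\qquad|y-x|\ge\eta r.
\end{equation}
Roughly, until time $a$ the sublevel sets of $w$ stick out of those of $v$ by less than $\eta r$.

\begin{lemma}\label{decay}
Let $0<\epsilon<a<\tau$ and $\lambda>1$. There is $\eta_0>0$, and for each $\eta\in(0,\eta_0]$ there is $r_\eta>0$, such that the following holds. Let $v$ be a blow-up, or $v=u^r$ with $r\le r_\eta$. Let $w\ge\epsilon$, and let $w/\lambda$ be a supersolution on $Q_1\cap\{\dist(\cdot,C)>\eta^2\}$ for a metric within $\eta^2$ of the Euclidean metric in $C^1$. Then $\Sep(1,\eta)$ implies $\Sep(1/2,\eta/2)$.
\end{lemma}
\begin{proof}
Otherwise there are counterexamples $v_j,w_j$ with $\eta_j\to0$. We may choose them so that the metric of $v_j$ is also within $\eta_j^2$ of the Euclidean one, $v_j$ vanishes on $\overline{Q_1}\cap\{\dist(\cdot,\Omega)\ge\eta_j^2\}$, and $v_j$ converges to a blow-up $v$. Let $Z=Z_\epsilon$ and
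\[\Sigma_j=\{(x,y)\in\overline{Q_1}\times\overline{Q_1}:\min\{v_j(x),a\}\ge w_j(y)\}.\]
Fix $c_0\in(0,1/2]$ with $\overline B_{c_0}(e)\subset K$.

\smallskip\noindent\emph{Step 1: if $(x_j,y_j)\in\Sigma_j$ tends to $(x_0,x_0)$ along a subsequence and $x_0\in Q_1$, then $x_0\in Z$.}

By \eqref{gamma}, $U(x_0)\ge v(x_0)\ge\epsilon$. So it suffices to exclude $x_0\in\Omega$. Put $a_j=w_j(y_j)\in[\epsilon,a]$, and define $\Sigma_j'\subset\Sigma_j$ by replacing $a$ with $a_j$. Along a subsequence, $\overline{Q_1}\cap\{v_j\ge a_j\}$ and $\overline{\Sigma_j'}$ have Hausdorff limits $F$ and $\Sigma'$. Let $G=\{y:(y,y)\in\Sigma'\}$. Then $x_0\in F\cap G$, and $F$ is mean concave in $Q_1$. Moreover, $\Sep(1,\eta_j)$ gives
\begin{equation}\label{order}
y_{n+1}-x_{n+1}\le2L|\bar y-\bar x|\qquad\text{for }x\in F,\ y\in G.
\end{equation}

We claim that $G$ is mean concave in $Q_1\cap\Omega$. If not, some $\varphi|_G$ has a strict local maximum $0$ at a point $z$ of this set, with $\cL\varphi(z)>0$. For a small closed ball $B\subset Q_1\cap\Omega$ about $z$ and large $k$, the function $h=3e^{k\varphi}$ satisfies $\uD h>0$ on $B$ and $h<c_0$ on $G\cap\partial B$. Take $(x_j',y_j')\in\Sigma_j'$ tending to $(z,z)$, and put
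\[\sigma_j=2\eta_j+|x_j'-y_j'|,\qquad s_j=\min\Big\{\frac{|y-x-\sigma_je|}{\sigma_jh(x)}:(x,y)\in\Sigma_j',\ x\in B\Big\}.\]
For large $j$ we have $s_j\le1$, and the minimum is attained because $w_j$ is continuous near $B$. At a minimizer, $\Sep(1,\eta_j)$ forces $s_jh(x)>c_0$. Minimizers accumulate only on the diagonal, hence at points of $G$ with $h\ge c_0$. So $x$ is interior to $B$ for large $j$. Apply Lemma \ref{touch} with $V=\sigma_je$, $R=s_j\sigma_jh$ and $\delta=\eta_j^2$. The left side of \eqref{adm} is at least $c\sigma_j$, and the right side is $O(\sigma_j^2)$. This contradicts the minimality of $s_j$ and proves the claim.

By Lemma \ref{smp} and \eqref{order}, $F\cap G\cap Q_1\cap\Omega$ is the graph of a $2L$-Lipschitz solution $f$ of the minimal surface equation on a non-empty open subset $O$ of the unit ball $B^n$. Every point of $Q_1$ with $v>a$ belongs to $F$. So by \eqref{order}, $v\le a$ at the points of $Q_1$ strictly below the graph. As $v=\tau>a$ on $K_0$, it follows that $|f|\le L|\bar x|$. Thus the graph can end over $B^n$ only at points of $F\cap\partial C\subset Z$.

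By Lemma \ref{null}, the projection $\bar Z$ of $Z$ to $\R^n$ is closed and $\cH^{n-1}$-null. Hence $B^n\setminus\bar Z$ is connected and dense, and so it lies in $O$. Such a null set is removable for bounded divergence-free vector fields. Therefore $f$ extends to a Lipschitz weak solution on $B^n$, which is smooth, and $f(0)=0$. Then $v\le a$ on a ball with $0$ on its boundary. Lemma \ref{basic}(3) gives $\tau=v(0)\le a$, a contradiction.

\smallskip\noindent\emph{Step 2: let $Z'=Z\cap\overline{Q_{3/4}}$. For every $N$ there is a smooth $h$ with $1\le h\le2$ on $Q_1$ and $\uD h>N$ on $Z'$.}

We use regularized Riesz kernels (cf.\ \cite{HL}). The function $g_s(x)=\int_1^{|x|}t(t^2+s^2)^{-n/2}dt$ satisfies $\uD g_s=ns^2(|x|^2+s^2)^{-n/2-1}$. Put
\[\chi_s(x)=\int_{\partial C\cap\{\dist(\cdot,Z')<s\}}g_s(x-z)\,d\cH^n(z).\]
Then $\uD\chi_s\ge c>0$ on $Z'$, with $c$ independent of $s$. Also $\chi_s\to0$ uniformly on $Q_1$, since $|g_s(x)|\le c|x|^{1-n}$ on bounded sets, $\partial C$ is a Lipschitz graph, and $\cH^n(Z')=0$. Take $h=3/2+k\chi_s$ with $k$ large and then $s$ small.

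\smallskip\noindent\emph{Step 3: conclusion.}

As $\Sep(1/2,\eta_j/2)$ fails, there are $(x_j,y_j)\in\Sigma_j$ with $x_j\in\overline{Q_{1/2}}$, $\xi_j=y_j-x_j\in K$ and $\eta_j/4\le|\xi_j|<\eta_j$. Fix a smooth $\zeta\ge0$ with $\zeta=0$ on $Q_{1/2}$ and $\zeta=2$ on $\partial Q_{3/4}$. With $c_1=c_1(L)\le c_0$ small, put
\[\Phi_s(x,y)=|y-x-\xi_j-\eta_j(s+\zeta(x))e|-c_1\eta_jh(x).\]
Consider the triples $(x,y,s)$ with $(x,y)\in\Sigma_j$, $x\in\overline{Q_{3/4}}$, $s\in[0,2]$ and $\Phi_s(x,y)\le0$. One of them is $(x_j,y_j,0)$. For all of them $\dist(x,\Omega)<\eta_j^2$, and hence $\dist(y,C)\ge c\eta_j$. So they form a compact set, and $w_j/\lambda$ is a supersolution near each $y$. By $\Sep(1,\eta_j)$, they all have $s+\zeta(x)<2$.

Take a triple with largest $s$. Then $s<2$ and $x\in Q_{3/4}$, so $\Phi_s|_{\Sigma_j}$ has a local minimum $0$ at $(x,y)$. By Step 1, $\uD h(x)>N$ for large $j$. The left side of \eqref{adm} is then at least $c_1N\eta_j$. The right side is at most $c\eta_j+o(\eta_j)$, with $c$ independent of $h$. For large $N$ this contradicts Lemma \ref{touch}.
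\end{proof}

We call $t$ a \emph{jump time} of a blow-up $v$ if $v\equiv t$ on a non-empty open subset of $\Omega$. There are at most countably many jump times.

\begin{theorem}\label{main}
Let $u$ be a flow starting from an open set $E\subset M^{n+1}$ which has a Lipschitz tangent cone $C$ at $p$. Then $u^r$ converges, as $r\to0$, to a function $v$ which is homogeneous of degree zero. It vanishes on $C$, is a weak solution off $\overline C$, and satisfies $\max v=u(p)\le T(C)$. Moreover:
\begin{enumerate}
\item If $t\in(0,u(p))$ is not a jump time of $v$, then $E_t$ has the tangent cone $\{v<t\}$ at $p$.
\item If $[0,t)$ contains no jump time of $v$, then $\min\{v,t\}=\min\{U_C,t\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume $\tau>0$. Fix $\epsilon,a,\lambda,\eta_0$ as in Lemma \ref{decay}, and define
\[\mu_r(v_1,v_2)=\max\Big\{\epsilon,\ \sup\big(\min\{v_1(x),a\}-\lambda v_2(y)\big)\Big\},\]
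where the supremum is over the pairs \eqref{pairs} with $\eta=\eta_0$. Lemma \ref{decay}, applied to $w=\lambda v_2+m$ with $m>\mu_1(v_1,v_2)$, gives
\begin{equation}\label{monotone}
\mu_{1/2}(v_1,v_2)\le\mu_1(v_1,v_2)
\end{equation}
if each $v_i$ is a blow-up, or is $u^{r_i}$ with $r_i$ small. For two blow-ups the lemma can be iterated with decreasing $\eta$, so $\Sep(2^k,\eta_0)$ implies $\Sep(2^l,2^{l-k}\eta_0)$ for $l<k$. Letting $k\to\infty$, we find
\begin{equation}\label{liouville}
\min\{v_1,a\}-\lambda v_2\le\sup_{k\in\mathbb Z}\mu_{2^k}(v_1,v_2)\quad\text{in }\Omega.
\end{equation}

For blow-ups, a pair with positive value has $x\notin C$ and $y\in\Omega\setminus K_0$. So the supremum is attained when $\mu_r>\epsilon$. Also, $\mu_r$ is continuous under convergence to blow-ups. Upper semicontinuity follows from \eqref{gamma}. For lower semicontinuity, replace $(x,y)$ by $(x+se,y+se)\in\Omega\times\Omega$ with $s$ small and use Lemma \ref{mono}.

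Suppose that $\mu_{2^k}(v_1,v_2)=m>\epsilon$ for all $k$, and let $(x,y)$ attain $\mu_1$. On the non-empty open set $O=(x+K_0)\cap(y-K_0)\subset\Omega$ we have $v_1\ge v_1(x)$ and $v_2\le v_2(y)$. By \eqref{liouville},
\begin{equation}\label{plateau}
\min\{v_1,a\}\text{ and }v_2\text{ are constant on }O,\text{ and there }\min\{v_1,a\}-\lambda v_2=m.
\end{equation}

\emph{Homogeneity.} Let $v$ be a blow-up along a subsequence of $2^{-k}$, with set of jump times $J$, and put $v^\sigma(x)=v(\sigma x)$ for $\sigma>0$. By \eqref{monotone}, the sequence $\mu_1(u^{\sigma2^{-k}},u^{2^{-k}})$ is eventually non-increasing. Call its limit $m(\sigma)$. Then $\mu_{2^k}(v^\sigma,v)=m(\sigma)$ for every $k\in\mathbb Z$. In particular $m$ is continuous, and $m(1)=\epsilon$ by Lemma \ref{mono}. By \eqref{plateau}, $m$ takes values in the countable set
\[\{\epsilon\}\cup\{s-\lambda t:s\in J\cup\{a\},\ t\in J\}.\]
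Hence $m\equiv\epsilon$. Apply \eqref{liouville} and let $\epsilon\to0$, $a\to\tau$, $\lambda\to1$. This gives $v^\sigma\le v$ for all $\sigma$, so $v$ is homogeneous.

\emph{Uniqueness.} As $v$ is homogeneous, $\mu_1(u^{2^{-k}},v)$ and $\mu_1(v,u^{2^{-k}})$ are eventually non-increasing. Along a subsequence they tend to $\mu_1(v,v)=\epsilon$. So any other dyadic blow-up $v'$ satisfies $\mu_{2^k}(v',v)=\mu_{2^k}(v,v')=\epsilon$ for all $k$. As before, \eqref{liouville} gives $v'=v$. Every blow-up is a dilation of a dyadic one, so $u^r\to v$.

\emph{Proof of (1).} By \eqref{gamma}, compact subsets of $\{v<t\}$ lie in $r^{-1}E_t$ for small $r$. Let $x\notin\overline{\{v<t\}}$, so that $x\in\Omega$. If $v(x)=t$, then $v=t$ near $x$ in $x-K_0$, and $t$ is a jump time. So $v(x)>t$, and locally uniform convergence finishes the proof.

\emph{Proof of (2).} We prove slightly more. Let $0<a<T$, and let $\phi$ be smooth with $\phi(0)=0$ and $\phi'\ge\lambda>1$. Suppose $\min\{U,a\}-\phi(v)>\epsilon>0$ somewhere in $\Omega$. The arguments above apply with the flow $U$ in place of $u$, $v_1=U$ and $v_2=\phi(v)/\lambda$. Now $\mu_r$ is independent of $r$, and it exceeds $\epsilon$ by \eqref{liouville}. So \eqref{plateau} holds, and we have the following alternative.
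\begin{itemize}
\item[$(*)$] Either $\min\{U,a\}\le\phi(v)$ everywhere, or there is a non-empty open subset of $\Omega$ on which $\min\{U,a\}$ and $v$ are constant and $\min\{U,a\}>\phi(v)$.
\end{itemize}
For $\phi(s)=\lambda s$ and $a<\min\{t,T\}$, the second case gives a jump time less than $t$. So the first case holds. Let $\lambda\to1$ and $a\to\min\{t,T\}$, and recall that $v\le U$.
\end{proof}

\begin{theorem}\label{convex}
In Theorem \ref{main}, suppose that $C$ is convex. Then
\[v=\min\{U_C,u(p)\}\qquad\text{and}\qquad u(p)\le-\ln\rho(C).\]
For every $t\in(0,u(p))$, the set $E_t$ has the tangent cone $C_t$ at $p$, of density $e^t\rho(C)$.
\end{theorem}
\begin{proof}
By Theorem \ref{CHthm}, $T=-\ln\rho(C)$. We may assume $\tau>0$, so $\rho(C)<1$. Let $Y$ be the largest linear subspace of $\overline C$. Then $\dim Y^\perp\ge3$, and $U$ and $v$ are invariant under dilations and translations along $Y$. Put $C_0=C$.

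Theorem \ref{CHthm} and Remark \ref{crofton} have two consequences. First, $U$ has no jump time $b<T$. Otherwise the interior of $\bigcap_{t>b}C_t$ would strictly contain $C_b$ without having larger density. Second, $U(x)=-\ln\rho(C+\R x)<T$ for $x\in\partial C\setminus Y$. By upper semicontinuity, $\sup_{\partial C\setminus Y}U<T$.

Let $b\in[0,T]$ be the largest number with $v\ge\min\{U,b\}$. It suffices to show $b\ge\tau$. Suppose $b<\tau$, and fix $a<T$ larger than $b$ and than $\sup_{\partial C\setminus Y}U$. The set $\{U\ge a\}\setminus Y$ lies in $\Omega$ and is compact modulo the symmetries. So $v$ has a minimum on it, at a point $x_*$.

We claim that $v(x_*)=b$. Otherwise choose $b<b'<\min\{v(x_*),a\}$. Apply $(*)$ with $\phi(s)=\lambda s$ on $[0,b']$ and $\phi(v(x_*))\ge a$. Since $U$ has no jump time below $T$, an open set as in the second case lies in $\{U\ge a\}$. But $\phi(v)\ge a$ there, so the first case holds. Letting $\lambda\to1$ gives $v\ge\min\{U,b'\}$, contrary to the choice of $b$.

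Let $N=\overline{C_b}$. Then $U\le b$ on $N\cap\Omega$, so $x_*\notin N$. A line through $0$ in $N$ lies in $\partial C_t$ for $b<t<T$, so $U>b$ on it and it lies in $Y$. Write $r(x)=\dist(x,Y)$. By strict separation there are a unit vector $\omega\in Y^\perp$ and $\delta\in(0,1)$ such that $\ell(x)=\langle x,\omega\rangle+2\delta r$ is negative on $N\setminus Y$ and positive at $x_*$. On $\{\ell>0\}$ put
\[q=\sqrt{\ell^2+\delta^2r^2},\qquad h=q-\delta r,\qquad\beta=\ell/q.\]
Since $0\le1-\delta r/q\le\beta$, we have $D^2h\ge\beta D^2\ell-\delta(1-\delta r/q)D^2r\ge\delta\beta D^2r$. Hence
\[\uD h\ge\delta\beta/r,\qquad|Dh|\le4\beta,\qquad\delta\beta^2r/2\le h\le3\dist(\cdot,N).\]
So there is $\eta_1\in(0,1/6)$ such that $V=0$ and $R=\eta h$ satisfy the conditions of Lemma \ref{touch}, with $\lambda=2$ and Euclidean metrics, for all $0<\eta\le\eta_1$.

Let $G=\{v=b\}\setminus N$ and $t>b$. Let $\eta$ be the infimum of $|x-y|/h(x)$ over $y\in G$ and $x\in\{\ell>0,\ v\ge t\}$. Suppose $\eta<\eta_1$. Normalize a minimizing sequence so that $x$ is a unit vector of $Y^\perp$. Then $x$ and $y$ stay in a compact subset of $\R^{n+1}\setminus N$, where $v$ is continuous and $v\ge b$. Hence $|x-y|$ and $h(x)$ stay away from zero, so $\eta$ is positive and attained. This contradicts Lemma \ref{touch} for the functions $\min\{v,t\}$ and $t+2(v-b)$.

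Thus $\dist(x,G)\ge\eta_1h(x)$ whenever $\ell(x)>0$ and $v(x)>b$. So $G\cap\{\ell>0\}$ is open and closed in the connected set $\{\ell>0\}$, and it contains $x_*$. Therefore $v=b$ on a half-space. Lemma \ref{basic}(3) gives $\tau\le b$, a contradiction.
\end{proof}

\begin{remark}\label{three}
\begin{enumerate}
\item If $E\subset p+C\subset\R^{n+1}$ and $u=U_E$, then $u^r\ge U_C$. So $v=U_C$ and $u(p)=T(C)$. This is the situation of Theorem \ref{CHthm}.
\item A mean convex Lipschitz cone $\{x_3<f\}$ in $\R^3$ is convex. Indeed, test functions extended homogeneously from a line in $\R^2\setminus\{0\}$ show that $f$ is concave on that line.
\item Let $n=2$, let $C$ be any Lipschitz cone, and let $s\in(0,\tau)$ not be a jump time. Then $(u-s)_+$ is a flow starting from $E_s$, whose tangent cone $\{v<s\}$ is convex by (2). By Theorem \ref{convex}, $v$ has no jump time in $(0,\tau)$. So in a $3$-manifold, $E_t$ has a convex tangent cone at $p$ for \emph{every} $t\in(0,\tau)$, and these cones evolve by the flow of \cite{CH}.
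\end{enumerate}
\end{remark}

We now decide whether a point waits.

\begin{theorem}\label{wait}
In Theorem \ref{main}, suppose that $u>0$ outside $\overline E$ near $p$. Then the following are equivalent.
\begin{itemize}
\item[(a)] $u(p)>0$.
\item[(b)] $T(C)>0$.
\item[(c)] $\overline C\setminus\{0\}$ lies in an open mean convex cone $C^*\ne\R^{n+1}$.
\end{itemize}
If (c) holds, then $U_C>0$ outside $C^*$. For convex $C$, these conditions mean $\rho(C)<1$.
\end{theorem}
\begin{proof}
By Lemma \ref{mono}, (a) implies (b). Assume (b). Apply Lemma \ref{decay} to the flow $U$, with $\epsilon=T/4$, $a=T/2$ and $\lambda=2$, and let $\eta=\eta_0$. Let $w=\epsilon+k\psi$, where $k\ge2$ and $\psi\ge0$ is upper semicontinuous. If $w$ meets the hypotheses of the lemma at every scale at most $r$, then $\Sep(r,\eta)$ implies $\Sep(2^{-l}r,\eta)$ for all $l\ge0$. Taking $x=0$ and $y=2^{-l}re$ gives $\psi(0)\ge T/(4k)$. Note that $\Sep(r,\eta)$ holds as soon as $w>a$ on $\overline{Q_r}\cap\{\dist(\cdot,C)\ge c\eta r\}$, where $c=c(L)$.

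For $\psi=u\circ\exp_p$, take $r$ small and then $k$ large. This proves (a). Next let $C'=\{x_{n+1}<f_0+\eta^2|\bar x|\}$ and $\psi=u_D$ with $D\Subset C'$. Since $u_D$ is proper, we may take $k=2$ and $r$ large. So $T(C')\ge T/8$, and $C^*=\{U_{C'}<T/8\}$ satisfies (c).

Assume (c). Let $X=\R^{n+1}\setminus C^*$, and let $d(x)$ be the angle between $x$ and $X$. Choose a small $\delta>0$ with $d>3\delta$ on $\overline C\setminus\{0\}$. Suppose $\varphi$ touches $-d$ from above at a unit vector $x$ with $0<d(x)<3\delta$. Then $\nabla\varphi(x)$ is the unit tangent of a shortest geodesic of $\mathbb S^n$ from $x$ to $X$. After a small multiple of $|\cdot-x|^2$ is added to $\varphi$, its level set in $\mathbb S^n$ has no focal point on this geodesic. The parallel hypersurface at distance $d(x)$ touches $X$ from outside, so it has $H\ge0$ there. The Riccati inequality $H'\le-(n-1)$, together with $\partial_r^2\varphi(x)\ge0$, gives $\cL\varphi(x)\ge(n-1)d(x)$. Hence
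\[\underline u=\tfrac\delta2\min\{\delta,(2\delta-d)_+\},\qquad\underline u(0)=\delta^2/2,\]
is a subsolution off the origin. If $\varphi$ touched it from above at $0$ with gradient $q\ne0$, then $q\cdot x\ge c|x|$ on $X$. The test function $|x|^2-q\cdot x$ would then contradict the mean concavity of $X$. So $\underline u$ is a subsolution everywhere.

Fix $D\Subset C$ and $m>0$. Consider the triples $(x,y,\sigma)$ with $\sigma\ge0$,
\[\underline u(x)\ge2u_D(y)+m\qquad\text{and}\qquad|y-x-\sigma e|\le\eta(1+|x|^2)^{1/2}.\]
Here $x\notin C$ and $y$ is bounded. So for small $\eta$ they form a compact set on which $y\notin\overline D$. A triple with largest $\sigma$ would contradict Lemma \ref{touch}. Hence there are none, and $\underline u\le2U$. This proves (b) and the positivity of $U$ on $X$.
\end{proof}

\begin{corollary}\label{smooth}
Let $E\subset\R^{n+1}$ be bounded, open, mean convex and star-shaped with respect to a ball, with a tangent cone $C_p$ at each $p\in\partial E$. Let $u=U_E$. Then $\partial E_t$ is a smooth solution for $t>\sup_pT(C_p)$. It is smooth for all $t>0$ if and only if no $C_p$ satisfies (c). If all $C_p$ are convex, which is automatic for $n=2$, this holds if and only if $\rho(C_p)=1$ for all $p$.
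\end{corollary}
\begin{proof}
Center the ball at $0$. The domain $E$ and its tangent cones are Lipschitz and mean convex. Suppose $G=\{u=0\}$ is not contained in $\overline E$, and take the least $\lambda>1$ with $G\subset\lambda\overline E$. By Lemmas \ref{basic}(2) and \ref{smp}, $G\setminus\lambda E$ is a compact minimal hypersurface without boundary, which is impossible. So Theorem \ref{wait} applies at every $p$.

Each $E_t$ is star-shaped with respect to the same ball, because the flow is monotone and commutes with similarities. For $t>\max_{\partial E}u$, (W1) and (W3) show that the Lipschitz hypersurface $\partial E_t$ has bounded non-negative weak mean curvature. So it is $C^1$. By \cite[Theorem 2.5]{HI2}, such a strictly star-shaped hypersurface has a global flow which is smooth for positive times. By the comparison principle \cite[Theorem 2.2]{HI1}, it coincides with the weak flow. Conversely, if $0<t<u(p)$, then Lemma \ref{basic}(3) shows that $\partial E_t$ is not $C^1$ at $p$. Now use $u(p)\le T(C_p)$, Theorem \ref{wait} and Remark \ref{three}(2).
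\end{proof}

\begin{example}[Early release]\label{early}
For small $\delta>0$ define $f_\delta$ on $[0,1]$ by
\[f_\delta(0)=0,\qquad f_\delta'(s)\big/\sqrt{1+f_\delta'(s)^2}=-2^{-1/2}\min\{1,(\delta/s)^{n-1}\}.\]
Its rotation is a round cone continued by a catenoid. As $\delta\to0$, $f_\delta\to0$ uniformly. The set $E=B_1\cap\{x_{n+1}<f_\delta(|\bar x|)\}$ is mean convex and star-shaped with respect to a small ball about $-e/2$. Its tangent cone at $0$ is $C=\{x_{n+1}<-|\bar x|\}$ for every $\delta$, and $T(C)=\frac{n-1}2\ln2$. By the proof of Corollary \ref{smooth}, $U_E(0)>0$. But $E$ contains the ball of radius $1/2-\max|f_\delta|$ about $-e/2$, so $U_E(0)\to0$ by Lemma \ref{basic}(3). Thus the waiting time has no positive lower bound in terms of the cone.
\end{example}

\begin{example}[Half of a Clifford cone]\label{clifford}
Let $n\ge3$, and write $\bar x=(x_1,x')$ and $r=|x'|$. For $0<\alpha\le n-2$ and $\delta>0$, let
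\[C(\alpha,\delta)=\{x_{n+1}<-\delta|\bar x|\}\cap\{r^2<\alpha(x_1^2+x_{n+1}^2)\}.\]
This is a Lipschitz cone, and it is mean convex because both sets are. For $\alpha<n-2$, the cone $C=C(\alpha,2\delta)$ satisfies (c) with $C^*=C(n-2,\delta)$. So $T(C)>0$, and $U_C>0$ outside $C^*$.

\emph{The density criterion fails.} Let $n=3$. As $(\alpha,\delta)\to(1,0)$, the link of $C$ tends to half of the Clifford torus together with two spherical caps of radius $\pi/4$. So $\rho(C)\to\pi/4+1-1/\sqrt2>1$. As $\delta\to\infty$, $\rho(C)\to0$. Hence some of these cones have density exactly one, although their vertex waits.

\emph{Convexity is needed in Theorem \ref{convex} for every $n\ge3$.} Let $A=n-9/4$ and $\theta(\bar x)=r-Ax_1^2/r$. Then
\[r\Delta\theta=n-2-2A+(n-4)Ax_1^2/r^2.\]
So $\theta>0$ and $\Delta\theta<0$ on $W=\{\bar x\ne0:r^2\ge\alpha x_1^2\}$ when $\alpha=n-2$, and hence for some $\alpha<n-2$, which we fix. Extend $\theta$ from a conical neighborhood of $W$ to a smooth positive $1$-homogeneous function on $\R^n\setminus\{0\}$. For small $\gamma>0$, the function $\chi=-x_{n+1}-\gamma\theta(\bar x)$ satisfies $\cL\chi>0$ over $W$. Choose $\delta$ with $2\delta|\bar x|\le\gamma\theta$, and put
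\[C'=\{x_{n+1}<-2\delta|\bar x|\},\qquad E=C\cup\big(C'\cap\{|\bar x|>1\}\big),\qquad u=U_E.\]
Then $E=C$ near $0$, and $u(0)\ge T(C')>0$. The set $\{\chi>0\}\setminus E$ is bounded and lies over $W$. For $t>0$ the set $\{u\ge t\}$ is mean concave and misses $E$, so $\chi$ cannot have a positive maximum on it. Hence $u=0$ on the cone $\{\chi>0\}$, and so is the blow-up $v$. For small $\gamma$, the points $(0,x',-2\gamma|x'|)$ with $x'\ne0$ lie in this cone and outside $C^*$. There $v=0<\min\{U_C,u(0)\}$.
\end{example}

\end{document}
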